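\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\est}{\hat{\tau}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\op}{\mathrm{op}}

\title{Finite-Sample Inference in Bipartite Experiments\\ with Unbounded Outcomes and Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bipartite experiment, treatments are randomized over one population and outcomes are recorded on another.
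Existing confidence intervals for the average total treatment effect are asymptotic, and their guarantees require well-behaved outcomes and a sparse graph.
We construct intervals that are \emph{honest}: they attain their nominal coverage in finite samples for all potential outcomes in the response model, however large or heterogeneous.
Under the linear exposure-response model, bounded honest intervals of level $1-\alpha$ exist if and only if no exposure takes a single value with probability greater than $\alpha$.
Below this threshold, a Wald interval with a data-dependent floor on its width is honest under independent cluster designs, and the floor is asymptotically inactive for regular outcomes.
We also give a design that yields honest intervals for a nonparametric class of responses with unknown weights, provided that every outcome unit has more than $1/\alpha-1$ neighbors.
Its intervals shrink whenever the largest diversion degree is $o(n)$, where $n$ is the number of outcome units.
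Both degree conditions are sharp.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Marketplace experiments routinely produce data that the theory of experiments excludes.
What should an analyst report when a handful of customers generate most of the revenue?
What if every customer browses thousands of items, so that almost every pair of customers has one in common?
What if a customer's response is not a straight line in a known exposure?

The bipartite framework is a natural setting for these questions.
Treatment is assigned to \emph{diversion units}, such as items, and outcomes are measured on \emph{outcome units}, such as customers.
\citet{harshaw} gave confidence intervals for this setting, based on their Exposure Reweighted Linear (ERL) estimator.
Their guarantee is asymptotic.
It requires bounded outcomes, a lower bound on the variance, a very sparse graph and linear responses.
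They leave open whether a different design can relax the sparsity condition, and whether valid inference is possible with nonlinear responses or a misspecified graph.

Some bound on the outcomes may seem unavoidable.
In an ordinary experiment, one control unit could have an enormous unobserved outcome under treatment, and nothing in the data would reveal it.
A bipartite experiment is different.
Consider a customer whose spending is linear in the share of her items that are discounted.
If her slope is enormous, then her observed outcome is enormous too, unless her exposure lands very close to the root of her response.
When she has many neighbors, the design can make this unlikely wherever the root lies.
The observed outcomes then certify the size of the unobserved ones, and the regularity conditions behind a Wald interval can be enforced from the data.

We call an interval \emph{honest} if it has its nominal coverage $1-\alpha$ in finite samples for all potential outcomes in the response model.
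Our contributions are as follows.
\begin{itemize}
\item We determine when bounded honest intervals exist under linear responses. For any graph and design, they exist if and only if no exposure has an atom of mass greater than $\alpha$.
\item We show that below this threshold honesty is asymptotically free. Under independent cluster designs, the ERL Wald interval with a new variance estimator and a floor on its width is honest on graphs of any density. Its critical value may be arbitrarily close to the normal one.
\item We give a design with honest intervals for monotone responses that may be nonlinear and have unknown weights. It needs only that each outcome unit has more than $1/\alpha-1$ neighbors. Its intervals shrink, and its estimator is asymptotically normal, whenever the largest diversion degree is $o(n)$ and the outcomes have bounded moments.
\item We show that both degree conditions are sharp, already for linear responses with equal weights. At the $95\%$ level, twenty neighbors per outcome unit suffice, while one unit with eighteen rules out bounded honest intervals under every design.
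\end{itemize}

\paragraph{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:setting} describes the setting.
Section~\ref{sec:masking} gives the threshold and a general way to make a Wald interval honest.
Section~\ref{sec:erl} applies it to the ERL estimator, and Section~\ref{sec:design} presents the new design.
Section~\ref{sec:conclusion} concludes.
All proofs are in the appendices.

\section{Related Works}\label{sec:related}

Bipartite experiments were formalized by \citet{zigler}, and \citet{pouget} proposed cluster designs for them.
Our starting point is \citet{harshaw}, from whom we take the linear model, the ERL estimator and the idea of estimating its variance without bias by reweighting products of outcomes.
Their normality theorem assumes $d_d^4d_o^{10}=o(n)$, where $d_d$ and $d_o$ are the largest diversion and outcome degrees.
\citet{lu} remove linearity for bounded outcomes and bounded outcome degrees, and \citet{kurennoy} extends the ERL analysis to partial assignment.
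\citet{park} give conservative variance estimators under general interference.
The interval guarantees in these works are asymptotic.
\citet{kandiros26} and \citet{karwa} study minimax estimation under interference, which concerns squared error and not coverage.

\citet{bahadur} showed that no informative interval for a mean is valid over all distributions.
The closest earlier positive result is that of \citet{romano}, whose intervals for a mean are valid in finite samples and asymptotically efficient, given a \emph{known} bound on the observations.
In randomized experiments, exact intervals are available for average effects on binary outcomes \citep{rigdon} and for quantiles of individual effects \citep{caughey}.
We know of no earlier design-based interval for an average of heterogeneous effects that is valid in finite samples with no restriction on the size of the outcomes.

Several of our ingredients are borrowed.
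That one anti-concentrated observation bounds an unknown scale goes back to \citet{abbott}, and our way of aggregating such bounds resembles the small-ball method of \citet{mendelson}.
Our impossibility argument is of the type used by \citet{gleser}.
Normal approximation of quadratic forms is classical \citep{dejong}.
The design in Section~\ref{sec:design} combines ego-cluster randomization \citep{saintjacques}, the priority rule of the Conflict Graph Design \citep{kandiros24} and randomized saturation \citep{baird}.
Its anti-concentration is proved by the chain argument of \citet{lubell}, in the spirit of \citet{erdos}.

\section{Experimental Setting}\label{sec:setting}

\subsection{Bipartite experiments}

There are $n$ outcome units and $m$ diversion units.
Outcome unit $i$ has a nonempty neighborhood $\N(i)\subseteq[m]$ of size $d_i$, and its potential outcome $Y_i(z)$ depends on the assignment $z\in\{0,1\}^m$ only through the coordinates in $\N(i)$.
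We write $\dmin$ and $d_o$ for the smallest and largest $d_i$.
We write $d_d$ for the largest number of outcome units incident to one diversion unit.

The potential outcome functions are fixed, and we call $\theta=(Y_1(\cdot),\dots,Y_n(\cdot))$ the \emph{response profile}.
All randomness comes from the design, which may draw $z$ with the help of auxiliary random variables that the analyst observes.
We write $Y_i$ for the observed outcome.

\subsection{Response models}

We consider two models.
Neither restricts the magnitude of any outcome or relates the responses of different units.
The first is the model of \citet{harshaw}.

\begin{assumption}[Linear Exposure-Response]\label{as:linear}
There are known weights $w_{ij}>0$ for $j\in\N(i)$, summing to one for each $i$, such that $Y_i(z)=a_i+\beta_ix_i(z)$, where $x_i(z)=\sum_{j\in\N(i)}w_{ij}z_j$ is the exposure.
The coefficients $a_i,\beta_i\in\mathbb{R}$ are arbitrary.
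\end{assumption}

The second model is nonparametric.
Let $\tau_i=Y_i(\mathbf 1)-Y_i(\mathbf 0)$.

\begin{assumption}[Comparable Marginal Effects]\label{as:monotone}
For a known $\Gamma\ge1$, every $i$ and every $j\in\N(i)$, switching $z_j$ from $0$ to $1$ changes $Y_i(z)$ by an amount between $\tau_i/(\Gamma d_i)$ and $\Gamma\tau_i/d_i$, whatever the other coordinates of $z$ are.
\end{assumption}

With $\Gamma=1$, this is Assumption~\ref{as:linear} with equal weights.
With $\Gamma>1$, the weights are unknown, the response may be nonlinear, and neighbors may interact, so there need not be any scalar exposure.
The sign and size of $\tau_i$ remain arbitrary for each unit.

\subsection{Causal estimand and honest intervals}

The estimand is the average total treatment effect $\tau=n^{-1}\sum_i\tau_i$.
Under Assumption~\ref{as:linear}, $\tau_i=\beta_i$.
An interval $\mathcal C$, computed from the design variables and the observed outcomes, is \emph{honest} for a model if
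\[
\Pr(\tau\in\mathcal C)\ge1-\alpha\qquad\text{for every response profile in the model.}
\]
Throughout, $\alpha\in(0,1)$, $\Phi$ is the standard normal distribution function, and $c_\alpha=\Phi^{-1}(1-\alpha/2)$.

\section{Masking and the Existence of Honest Intervals}\label{sec:masking}

\subsection{The threshold}

A unit is masked when its response is large but its observed outcome is small.
Under linear responses, the relevant feature of the design is the \emph{masking probability}
\[
\pi=\max_{i}\max_{t}\ \Pr(x_i=t).
\]

\begin{thm}[Threshold]\label{thm:threshold}
Fix any graph and any design, and consider the model of Assumption~\ref{as:linear}.
\begin{enumerate}
\item[(a)] If $\pi\le\alpha$, there is an honest interval that is bounded with probability one.
\item[(b)] If $\pi>\alpha$, every honest interval is unbounded with probability at least $\pi-\alpha$, under every response profile.
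\end{enumerate}
\end{thm}

An experiment without interference has binary exposures, so $\pi\ge1/2$ and part (b) is the familiar impossibility.
Part (a) shows that this impossibility comes from having few exposure values.
The interval used to prove (a) is very wide, so we next give a construction that keeps the width of a Wald interval.

\subsection{Placing a floor under a Wald interval}

Suppose that each response has a \emph{size} $s_i=s_i(\theta)\ge0$.
For known weights $\lambda_i>0$, define
\[
B=\Big(\sum_i\lambda_is_i^4\Big)^{1/4}
\qquad\text{and}\qquad
\Bh=\Big(\sum_i\lambda_iY_i^4\Big)^{1/4}.
\]
Lyapunov-type conditions for a central limit theorem ask that $B$ be small relative to the standard error.
Given an estimator $\est$ and a variance estimator $\Vh$ with positive part $\Vh_+$, the \emph{floored Wald interval} is
\begin{equation}\label{eq:interval}
\est\ \pm\ \max\Big\{c\,\Vh_+^{1/2},\ K\Bh\Big\}.
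\end{equation}

\begin{thm}[Floor Principle]\label{thm:floor}
Suppose that there are constants $\eta,\epsilon>0$ and $\pi_0<\alpha$, and a function $S(\theta)$, such that for every profile in the model:
\begin{enumerate}
\item[(i)] $\Pr(|Y_i|<\eta s_i)\le\pi_0$ for every $i$;
\item[(ii)] $\E|\est-\tau|\le S(\theta)$;
\item[(iii)] if $B<\epsilon S(\theta)$, then $\Pr(|\est-\tau|>c\,\Vh_+^{1/2})\le\alpha$.
\end{enumerate}
Let $\delta=(\alpha-\pi_0)/2$.
Then \eqref{eq:interval} is honest with $K=(\epsilon\eta\delta^{5/4})^{-1}$.
\end{thm}

Condition (i) concerns one unit at a time, so it places no limit on the dependence between outcomes.
The masking probability is also not subtracted from the error budget of the Wald interval.
The Wald term covers the profiles with $B<\epsilon S(\theta)$ and the floor covers all others.
Each profile belongs to only one of these groups, so each term may use the full budget $\alpha$.

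\section{Variance Estimation and Honest Intervals for the ERL Estimator}\label{sec:erl}

In this section, Assumption~\ref{as:linear} holds and clusters of diversion units are treated independently with probability $p\in(0,1)$.
We merge each cluster into a single diversion unit by adding its weights, and all degrees refer to the merged graph.
Let
\[
e_j=\frac{z_j-p}{\sqrt{p(1-p)}},\qquad
\sigma_i^2=\Var(x_i),\qquad
g_i=\frac{x_i-\E x_i}{\sigma_i}=\sum_ju_{ij}e_j .
\]
Each $u_i=(u_{ij})_j$ is a nonnegative unit vector supported on $\N(i)$.
The ERL estimator is $\est=n^{-1}\sum_iY_ig_i/\sigma_i$.
We take $s_i=(\E Y_i^2)^{1/2}$ as the size of a response, and use a quantitative form of the condition $\pi<\alpha$.

\begin{assumption}[Limited Masking]\label{as:mask}
There are $\eta\in(0,1)$ and $\pi_0<\alpha$ such that
$\Pr(|a+bg_i|<\eta\sqrt{a^2+b^2})\le\pi_0$ for all $i$ and all $a,b\in\mathbb R$.
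\end{assumption}

This assumption involves only the graph and the design, so it can be checked before the experiment.
Because exposures take finitely many values, it holds for some $\eta$ exactly when $\pi<\alpha$.
By the Berry--Esseen theorem, the probability in it is at most $C_p(\eta+\max_ju_{ij})$ for a constant $C_p$.
With equal weights, $u_{ij}=d_i^{-1/2}$, so large outcome degrees help.

\subsection{The variance estimator}

Let $\rho_{il}=\langle u_i,u_l\rangle$ be the correlation between two exposures, and define
\[
q_{il}=\sum_{j\ne j'}u_{ij}u_{lj'}e_je_{j'},\qquad
\nu_{il}=\E q_{il}^2=1+\rho_{il}^2-2\sum_ju_{ij}^2u_{lj}^2 .
\]
Our variance estimator is
\[
\Vh=\frac1{n^2}\sum_{i,l}\frac{Y_iY_l}{\sigma_i\sigma_l}\Big(g_ig_l-\frac{q_{il}}{\nu_{il}}\Big).
\]

\begin{prop}[Unbiased Variance Estimator]\label{prop:unbiased}
Under Assumptions~\ref{as:linear} and~\ref{as:mask} with $\alpha\le1/4$, every $\nu_{il}$ is at least $\eta^2/2$, and $\E\Vh=\Var(\est)$.
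\end{prop}

Unlike the estimator of \citet{harshaw}, $\Vh$ needs no determinant condition on pairs of exposures.
It remains unbiased when two units have identical neighborhoods.

\subsection{Honest and asymptotically exact intervals}

We use the floor with weights $\lambda_i=d_d^3/(n\sigma_i)^4$, so that
\[
\Bh=\frac1n\Big(d_d^3\sum_i\frac{Y_i^4}{\Var(x_i)^2}\Big)^{1/4}.
\]

\begin{thm}[Honest ERL Interval]\label{thm:erl}
Fix $\alpha\le1/4$, $c>c_\alpha$, $p$, $\eta$ and $\pi_0<\alpha$.
There are constants $K$ and $C$, depending only on these, such that the following hold for every graph and independent cluster design satisfying Assumption~\ref{as:mask}.
\begin{enumerate}
\item[(a)] The interval \eqref{eq:interval} is honest for the model of Assumption~\ref{as:linear}.
\item[(b)] For every profile, its expected length is at most $C(\sqrt{\Var(\est)}+B)$.
\item[(c)] Along any sequence of experiments with $B^2/\Var(\est)\to0$, the ratio $\Vh/\Var(\est)$ tends to one in probability, $(\est-\tau)/\Vh_+^{1/2}$ is asymptotically standard normal, and the floor is inactive with probability tending to one.
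\end{enumerate}
\end{thm}

Coverage in part (a) requires no bound on the outcomes, the degrees or the variance.
Growth conditions affect only the length.
Under the premise of (c), letting $c$ decrease to $c_\alpha$ slowly enough makes the interval asymptotically equivalent to $\est\pm c_\alpha\sqrt{\Var(\est)}$, and it stays honest at every sample size.

To interpret that premise, suppose that $n^{-1}\sum_is_i^4$ is bounded.
Since $\sigma_i^2\ge p(1-p)/d_o$, we have $B^4=O(d_d^3d_o^2/n^3)$.
If $\Var(\est)=\Omega(1/n)$, as \citet{harshaw} assume, then $d_d^3d_o^2=o(n)$ suffices.
If $\Var(\est)=\Omega(d_o/n)$, then $d_d^3=o(n)$ suffices, with no condition on the outcome degrees.

\section{A Design for Dense Graphs and Nonlinear Responses}\label{sec:design}

We now choose the design as well, and work under Assumption~\ref{as:monotone}.
The design has two tasks.
It must reveal enough outcomes near the two extreme assignments to estimate $\tau$, and it must spread out the outcomes of all remaining units so that none of them is likely to be masked.

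\subsection{The anchor design}

Number the outcome units so that $d_1\le\dots\le d_n$.
Choose $h\in(0,1/4]$, and let $f=h/d_d$ and $k=nf$.
\begin{enumerate}
\item Draw $A_1,\dots,A_n$ independently, equal to $+1$ and $-1$ with probability $f/2$ each and to $0$ otherwise. Call unit $i$ an \emph{anchor} if $A_i\ne0$.
\item Independently, draw $P$ uniformly from $[0,1]$, and then draw $\zeta_1,\dots,\zeta_m$ as independent Bernoulli$(P)$ variables.
\item If diversion unit $j$ is incident to an anchor, set $z_j=(1+A_i)/2$ for the lowest-numbered such anchor $i$. Otherwise set $z_j=\zeta_j$.
\end{enumerate}
Let $t_{ij}$ be the number of outcome units incident to $j$ that precede $i$, and let $r_i=d_i^{-1}\sum_{j\in\N(i)}(1-f)^{t_{ij}}$.
This is the expected share of its neighborhood that an anchor controls.
We use
\[
\est=\frac2k\sum_i\frac{A_iY_i}{r_i},\qquad
\Vh=\frac4{k^2}\sum_iA_i^2Y_i^2,\qquad
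\Bh=k^{-3/4}\Big(\frac1n\sum_iY_i^4\Big)^{1/4}.
\]
The estimate uses only the anchors, whereas the floor uses every outcome.
In this section the size of a response is $s_i=\max\{|Y_i(\mathbf 0)|,|Y_i(\mathbf 1)|\}$, and $\|s\|_q=(n^{-1}\sum_is_i^q)^{1/q}$.

\subsection{Honest intervals without the linear response assumption}

\begin{thm}[Honest Anchor Interval]\label{thm:anchor}
Fix $\alpha$, $c>c_\alpha$, $\Gamma\ge1$ and an integer $d_*>1/\alpha-1$.
There are positive constants $h_0$, $K$ and $C$, depending only on these, such that the following hold on every graph with $\dmin\ge d_*$.
Let $\bar h=h_0$ if $\Gamma=1$, and $\bar h=h_0(d_d/n)^{1/3}$ if $\Gamma>1$.
\begin{enumerate}
\item[(a)] For every $h\le\bar h$, the interval \eqref{eq:interval} is honest for the model of Assumption~\ref{as:monotone}.
\item[(b)] For $h=\bar h$, its expected length is at most $C\|s\|_4(d_d/n)^{1/2}$ if $\Gamma=1$, and at most $C\|s\|_4(d_d/n)^{1/3}$ if $\Gamma>1$.
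\item[(c)] Along any sequence with $h/\bar h\to0$ and $\|s\|_4^4/(k\|s\|_2^4)\to0$, the statistic $(\est-\tau)/\Vh^{1/2}$ is asymptotically standard normal, and the floor is inactive with probability tending to one.
\end{enumerate}
\end{thm}

If $d_d=o(n)$ and $\|s\|_4/\|s\|_2$ is bounded, the premise of (c) holds with $h=\bar h(d_d/n)^{1/3}$.
The largest outcome degree plays no role in the theorem.
Units with fewer than $d_*$ neighbors can be included if a bound on their size is known: using that bound in place of $|Y_i|$ in $\Bh$ leaves the proof of (a) unchanged.

\subsection{Necessity of the degree conditions}

\begin{thm}[Lower Bounds]\label{thm:lower}
Consider the model of Assumption~\ref{as:monotone} with $\Gamma=1$, and any design.
\begin{enumerate}
\item[(a)] If $\dmin<1/\alpha-1$, every honest interval is unbounded with probability at least $1/(\dmin+1)-\alpha$, under every profile.
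\item[(b)] Suppose that the graph is a disjoint union of complete bipartite graphs with $d_d$ outcome units each. For every honest interval there is a nonzero profile under which its expected length is at least $c_\alpha\|s\|_4(d_d/n)^{1/2}$.
\end{enumerate}
\end{thm}

The model grows with $\Gamma$, so both bounds hold for every $\Gamma$.
Thus $d_d=o(n)$ is the weakest condition on the diversion degrees that guarantees shrinking intervals, and the rate in Theorem~\ref{thm:anchor}(b) is optimal for linear responses in the worst case over graphs.

The lower limit on marginal effects in Assumption~\ref{as:monotone} cannot simply be dropped either.
If a response may equal $\beta(z_j-t)$ for one neighbor $j$, any $t\in\{0,1\}$ and any $\beta$, it is masked with probability at least $1/2$ for one choice of $t$.
The argument for Theorem~\ref{thm:threshold}(b) then applies.

\section{Concluding remarks}\label{sec:conclusion}

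Large neighborhoods have been regarded as the main obstacle to inference in bipartite experiments.
Our results show that they also allow something that experiments with binary exposures do not: intervals for the average effect that are valid in finite samples, whatever the size of the outcomes.
Because masking depends only on the graph, the design and the response model, it can be used as a design criterion alongside variance.
A design that concentrates exposures at $0$ and $1$ may lower the variance, but it rules out bounded honest intervals.

Several questions remain.
Our constants do not depend on the graph or the sample size, but the proofs give very conservative values, and practical use calls for a sharper calibration of $K$.
We have not shown that the exponent $1/3$ for nonlinear responses is optimal, nor whether intervals can shrink in the boundary case $\dmin=1/\alpha-1$.
Finally, Assumption~\ref{as:monotone} allows the weights to be wrong but takes the neighborhoods as known, and it would be valuable to allow for missing edges.

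\appendix

\section{Masking and the Floor Principle}

\subsection{The threshold (Theorem~\ref{thm:threshold})}

\begin{proof}
(a) Since $\pi<1$, each exposure has at least two support points.
Let $\Delta_i>0$ be the smallest distance between two support points of $x_i$, and consider the interval $\pm\max_i2|Y_i|/\Delta_i$.
Fix a profile and a unit $i$ that maximizes $|\beta_i|$, so that $|\tau|\le|\beta_i|$.
If $\beta_i=0$, the interval covers.
Otherwise $Y_i=\beta_i(x_i-t)$ for some $t\in\mathbb R$, and at most one support point is at distance less than $\Delta_i/2$ from $t$.
Hence $2|Y_i|/\Delta_i\ge|\beta_i|\ge|\tau|$ with probability at least $1-\pi$.

(b) Choose $i$ and $t$ so that the event $E=\{x_i=t\}$ has probability $\pi$.
Fix a profile $\theta$ with effect $\tau$, and let $\mathcal C$ be the interval computed under $\theta$.
For a positive integer $b$, let $\theta_b$ be obtained by adding $nb(x_i-t)$ to the response of unit $i$.
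This profile has effect $\tau+b$, and on $E$ it produces the same data as $\theta$.
Honesty under $\theta_b$ therefore gives $\Pr(E\cap\{\tau+b\in\mathcal C\})\ge\pi-\alpha$.
By the reverse Fatou lemma, with probability at least $\pi-\alpha$ the interval $\mathcal C$ contains $\tau+b$ for infinitely many $b$.
\end{proof}

\subsection{The floor principle (Theorem~\ref{thm:floor})}

\begin{proof}
Fix a profile and write $S=S(\theta)$.
If $B<\epsilon S$, coverage follows from (iii).
If $S=0$, then $\est=\tau$ almost surely by (ii).
So assume $B\ge\epsilon S>0$, and let
\[
X=B^{-4}\sum_i\lambda_is_i^4\,\mathbf 1\{|Y_i|<\eta s_i\}
\]
be the weighted share of masked units.
By (i), $\E X\le\pi_0$.
Markov's inequality and $\pi_0\le1-\delta$ give
\[
\Pr(X>1-\delta)\le\frac{\pi_0}{1-\delta}\le\pi_0+\delta .
\]
When $X\le1-\delta$, the unmasked units alone give $\Bh^4\ge\delta\eta^4B^4$.
By (ii), $\Pr(|\est-\tau|>S/\delta)\le\delta$.
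Outside an event of probability at most $\pi_0+2\delta=\alpha$, we thus have
\[
|\est-\tau|\le\frac S\delta\le\frac{B}{\epsilon\delta}\le\frac{\Bh}{\epsilon\eta\delta^{5/4}}=K\Bh .\qedhere
\]
\end{proof}

\section{Analysis of the ERL Interval}

In this appendix, $d=d_d$ and $C$ denotes constants that depend only on $p$ and $\eta$.
The symbols $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|_{\op}$ denote the Euclidean, Frobenius and operator norms, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

The products $e_T=\prod_{j\in T}e_j$ form an orthonormal basis for functions of $z$.
We have $e_j^2=1+\gamma e_j$, where $\gamma=(1-2p)/\sqrt{p(1-p)}$.
We use hypercontractivity in the following form: every polynomial $G$ of degree at most two in $e$ satisfies $\|G\|_6\le C\|G\|_2$ \citep[Chapter~10]{odonnell}.

Write
\[
\xi_i=Y_i/\sigma_i=b_i+\beta_ig_i,\qquad
y_i=s_i/\sigma_i=(b_i^2+\beta_i^2)^{1/2},\qquad
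\Lambda=nB=\Big(d^3\sum_iy_i^4\Big)^{1/4},
\]
where $b_i=\E Y_i/\sigma_i$.
Let $\mu=\sum_ib_iu_i$ and $Q=\sum_i\beta_iu_iu_i^\top$.
Let $Q^\circ$ be $Q$ with its diagonal set to zero, and define
\[
\ell_j=\mu_j+\gamma Q_{jj},\qquad U=\sum_i\xi_iu_i=\mu+Qe,\qquad W=\ell+Q^\circ e .
\]
The variable $W_j$ does not involve $e_j$, and
\begin{equation}\label{eq:eU}
e_jU_j=Q_{jj}+e_jW_j .
\end{equation}
Since $n\est=\sum_je_jU_j$ and $\tr Q=n\tau$, we obtain
\[
n(\est-\tau)=\langle\ell,e\rangle+e^\top Q^\circ e,\qquad
v:=n^2\Var(\est)=|\ell|^2+2\|Q^\circ\|_F^2 .
\]
In particular, $\est$ is unbiased and $\sum_j\E W_j^2\le v$.

\begin{lemma}\label{lem:matrix}
The following hold.
\begin{enumerate}
\item[(a)] $\sum_l\rho_{il}^2\le d$ for every $i$.
\item[(b)] Let $M$ be obtained from $Q$ by setting any entries to zero. Then $\|M^\top M\|_F\le\Lambda^2$ and $\|M\|_{\op}\le\Lambda$.
\item[(c)] $|Q_{jj}|\le\Lambda$ and $\E W_j^2\le C\Lambda^2$ for every $j$.
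\item[(d)] For $M$ as in (b) and $|t|\le2$, $\Var(|\ell+tMe|^2)\le C(\Lambda^2v+\Lambda^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $u_i$ is a unit vector supported on $\N(i)$, and each coordinate belongs to at most $d$ neighborhoods.
So every unit vector $x$ satisfies
\begin{equation}\label{eq:bessel}
\sum_i\langle u_i,x\rangle^2\le\sum_i\sum_{j\in\N(i)}x_j^2\le d .
\end{equation}
Taking $x$ to be one of the $u_i$ gives (a).

For (b), let $Q^+=\sum_iy_iu_iu_i^\top$.
By H\"older's inequality and \eqref{eq:bessel}, $(x^\top Q^+x)^4\le d^3\sum_iy_i^4\langle u_i,x\rangle^2$ for every unit vector $x$.
Summing over an orthonormal eigenbasis of $Q^+$ gives $\tr((Q^+)^4)\le\Lambda^4$.
The $u_i$ are nonnegative, so $|M_{jj'}|\le Q^+_{jj'}$ for all entries.
Expanding the trace entry by entry,
\[
\|M\|_{\op}^4\le\|M^\top M\|_F^2=\tr(M^\top MM^\top M)\le\tr((Q^+)^4)\le\Lambda^4 .
\]

For (c), part (b) bounds $|Q_{jj}|$ and the norm of each row of $Q^\circ$ by $\Lambda$.
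Also $|\mu_j|\le\sum_{i:j\in\N(i)}y_i\le\Lambda$ by H\"older's inequality.
Finally, $\E W_j^2$ is $\ell_j^2$ plus the squared norm of row $j$ of $Q^\circ$.

For (d), expand $|\ell+tMe|^2=|\ell|^2+2t\langle M^\top\ell,e\rangle+t^2e^\top M^\top Me$.
Its variance is at most $C(|M^\top\ell|^2+\|M^\top M\|_F^2)$.
Now apply (b) and $|\ell|^2\le v$.
\end{proof}

\subsection{Unbiasedness of the variance estimator (Proposition~\ref{prop:unbiased})}

\begin{proof}
Fix $i$ and $j$, and let $e^*$ be a value that $e_j$ takes with probability at least $1/2$.
Apply Assumption~\ref{as:mask} to $g_i-u_{ij}e^*$, for which $a^2+b^2\ge1$.
The variable $g_i-u_{ij}e_j$ is independent of $e_j$, with mean zero and variance $1-u_{ij}^2$.
Chebyshev's inequality gives
\[
\frac14\ \ge\ \pi_0\ \ge\ \frac12\Big(1-\frac{1-u_{ij}^2}{\eta^2}\Big),
\]
so $1-u_{ij}^2\ge\eta^2/2$.

Let $t=\sum_ju_{ij}^2u_{lj}^2$.
Then $t\le\max_ju_{ij}^2$, and $t\le\rho_{il}^2$ because the weights are nonnegative.
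Since $\nu_{il}=(1-t)+(\rho_{il}^2-t)$, we get
\begin{equation}\label{eq:nu}
\eta^2/2\le\nu_{il}\le2\qquad\text{and}\qquad|\nu_{il}-1|\le\rho_{il}^2 .
\end{equation}
The polynomial $q_{il}$ is orthogonal to all affine functions of $e$, and $g_ig_l-q_{il}=\sum_ju_{ij}u_{lj}e_j^2$ is affine.
Hence $\E[\xi_i\xi_lq_{il}]=\beta_i\beta_l\nu_{il}$.
As $\E[\xi_ig_i]=\beta_i$, it follows that
\[
\E\big[\xi_i\xi_l(g_ig_l-q_{il}/\nu_{il})\big]=\Cov(\xi_ig_i,\xi_lg_l).
\]
Summing over $i$ and $l$ completes the proof.
\end{proof}

\subsection{Normal approximation and concentration}

\begin{lemma}\label{lem:clt}
If $v>0$ and $\kappa=\Lambda/\sqrt v\le1$, then
\[
\sup_x\big|\Pr\big(n(\est-\tau)\le x\sqrt v\big)-\Phi(x)\big|\le C\kappa^{2/5}.
\]
\end{lemma}

\begin{proof}
We use the theorem of \citet{heyde}.
If $D_j$ are martingale differences with $\sum_j\E D_j^2=v$, and $V$ is the sum of their conditional variances, then the Kolmogorov distance between $\sum_jD_j/\sqrt v$ and a standard normal is at most an absolute constant times
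\[
\Big(v^{-2}\Big[\sum_j\E D_j^4+\Var(V)\Big]\Big)^{1/5}.
\]
Let $L$ be the strictly lower triangular part of $Q$, and take $D_j=e_j(\ell_j+2(Le)_j)$.
These are martingale differences with sum $n(\est-\tau)$, and $V=|\ell+2Le|^2$.
Lemma~\ref{lem:matrix}(d) gives $\Var(V)\le C(\Lambda^2v+\Lambda^4)$.
Also $\E D_j^2\le4\E W_j^2\le C\Lambda^2$, so hypercontractivity gives $\sum_j\E D_j^4\le C\sum_j(\E D_j^2)^2\le C\Lambda^2v$.
\end{proof}

\begin{lemma}\label{lem:varconc}
For every profile, $\Var(n^2\Vh)\le C(\Lambda^2v+\Lambda^4)$.
\end{lemma}

\begin{proof}
Since $g_ig_l=q_{il}+\sum_ju_{ij}u_{lj}e_j^2$, we have
\[
n^2\Vh=\sum_j(e_jU_j)^2+\sum_{i,l}H_{il},\qquad H_{il}=(1-\nu_{il}^{-1})\,\xi_i\xi_lq_{il}.
\]
We bound the variance of each sum.

By \eqref{eq:eU}, the first sum equals a constant plus $|W|^2+\sum_je_jG_j$, where $G_j=2Q_{jj}W_j+\gamma W_j^2$.
Lemma~\ref{lem:matrix}(d) bounds $\Var(|W|^2)$.
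Each $G_j$ has degree at most two and does not involve $e_j$, so each basis function $e_T$ appears in at most three of the terms $e_jG_j$.
By the Cauchy--Schwarz inequality, hypercontractivity and Lemma~\ref{lem:matrix}(c),
\[
\Var\Big(\sum_je_jG_j\Big)\le3\sum_j\E G_j^2\le C\Lambda^2\sum_j\E W_j^2\le C\Lambda^2v .
\]

For the second sum, note that $H_{il}=H_{li}$ depends only on the coordinates in $\N(i)\cup\N(l)$.
Let $H_i=\sum_lH_{il}$, and write $G[T]$ for the coefficient of $e_T$ in a function $G$.
For nonempty $T$, let $I$ be the set of at most $d$ outcome units incident to the diversion unit $\min T$.
Then $H_{il}[T]=0$ unless $i\in I$ or $l\in I$, so
\[
\sum_{i,l}H_{il}[T]=2\sum_{i\in I}H_i[T]-\sum_{i,l\in I}H_{il}[T].
\]
Square this identity, apply the Cauchy--Schwarz inequality, and sum over nonempty $T$.
By Parseval's identity,
\begin{equation}\label{eq:pairs}
\Var\Big(\sum_{i,l}H_{il}\Big)\le8d\sum_i\|H_i\|_2^2+2d^2\sum_{i,l}\|H_{il}\|_2^2 .
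\end{equation}
H\"older's inequality, hypercontractivity and \eqref{eq:nu} give $\|H_{il}\|_2\le C\rho_{il}^2y_iy_l$.
By Lemma~\ref{lem:matrix}(a),
\[
\|H_i\|_2^2\le Cy_i^2\Big(\sum_l\rho_{il}^2y_l\Big)^2\le Cd\sum_l\rho_{il}^2y_i^2y_l^2
\qquad\text{and}\qquad
\sum_{i,l}\rho_{il}^2y_i^2y_l^2\le d\sum_iy_i^4 .
\]
Since $\rho_{il}\le1$, both terms in \eqref{eq:pairs} are at most $Cd^3\sum_iy_i^4=C\Lambda^4$.
\end{proof}

\subsection{Honesty and length (Theorem~\ref{thm:erl})}

\begin{proof}
We apply Theorem~\ref{thm:floor} with $S(\theta)=\sqrt{\Var(\est)}$.
Condition (i) is Assumption~\ref{as:mask}, and (ii) follows from unbiasedness.
For (iii), suppose that $\kappa=B/S(\theta)\le1$.
Choose $t\in(0,1)$ with $c\sqrt{1-t}>c_\alpha$.
Proposition~\ref{prop:unbiased}, Lemma~\ref{lem:varconc} and Chebyshev's inequality give $\Pr(\Vh<(1-t)\Var(\est))\le C\kappa^2/t^2$.
Together with Lemma~\ref{lem:clt}, this yields
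\[
\Pr\big(|\est-\tau|>c\,\Vh_+^{1/2}\big)\le2\Phi(-c\sqrt{1-t})+C\kappa^{2/5}+C\kappa^2/t^2 .
\]
The first term is strictly less than $\alpha$.
So (iii) holds for some $\epsilon\in(0,1)$ that depends only on $\alpha$, $c$, $p$ and $\eta$, which proves (a).

For (b), Lemma~\ref{lem:varconc} gives $\E\Vh_+\le\Var(\est)+\sqrt{\Var(\Vh)}\le C(\Var(\est)+B^2)$, and hypercontractivity gives $\E\Bh^4\le CB^4$.
For (c), let $\kappa\to0$.
The same bounds show that $\Vh/\Var(\est)\to1$ and $\Bh^2/\Var(\est)\to0$ in probability.
Normality follows from Lemma~\ref{lem:clt} and Slutsky's theorem.
\end{proof}

\section{Analysis of the Anchor Design}

In this appendix, Assumption~\ref{as:monotone} holds, $d=d_d$, and $C$ denotes absolute constants.
Each response is monotone, so all of its values lie between $Y_i(\mathbf 0)$ and $Y_i(\mathbf 1)$.
In particular, $|Y_i|\le s_i$ and $|\tau_i|\le2s_i$.

\subsection{Masking under the anchor design}

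\begin{lemma}\label{lem:anchormask}
For every $i$ and every $\eta\le1/2$,
\[
\Pr(|Y_i|<\eta s_i)\le\frac1{d_i+1}+4\eta\Gamma+h .
\]
\end{lemma}

\begin{proof}
If $|\tau_i|\le s_i/2$, then $|Y_i|\ge s_i/2$ always, and the probability is zero.
So assume $|\tau_i|>s_i/2$.
Let $X$ be the share of $\N(i)$ that is incident to some anchor.
Then $\E X\le fd=h$.

Condition on $A$.
The remaining $d'=(1-X)d_i$ coordinates in $\N(i)$ are set by $\zeta$.
They are exchangeable, and because $P$ is uniform, the number of ones among them is uniform on $\{0,\dots,d'\}$.
We may therefore generate them by switching them on one at a time in a uniformly random order, and stopping at an independent, uniformly random level in $\{0,\dots,d'\}$.

Along any such chain, $Y_i$ moves monotonically in steps of size greater than $s_i/(2\Gamma d_i)$.
So at most $1+4\eta\Gamma d_i$ levels have $|Y_i|<\eta s_i$.
Let $b=1/(d_i+1)+4\eta\Gamma$.
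Since $d'+1\ge(1-X)(d_i+1)$, the conditional probability of masking is at most $\min\{1,b/(1-X)\}$.
This is at most $b+X$: the claim is trivial if $b\ge1-X$, and otherwise $b/(1-X)=b+Xb/(1-X)\le b+X$.
Taking expectations completes the proof.
\end{proof}

\subsection{Comparison with an independent sum}

Let $Y_i^*$ equal $Y_i(\mathbf 1)$ if $A_i=1$, $Y_i(\mathbf 0)$ if $A_i=-1$, and $0$ otherwise.
Define
\[
\tilde\tau=\frac2k\sum_iA_iY_i^*,\qquad
\widetilde V=\frac4{k^2}\sum_iA_i^2(Y_i^*)^2,\qquad
S_0=\frac{\|s\|_2}{\sqrt k}.
\]
Both sums have independent terms, and $\E\tilde\tau=\tau$.
Recall that $B=k^{-3/4}\|s\|_4$.

Let $X_i$ be the share of $\N(i)$ that is incident to an anchor preceding $i$.
It is independent of $A_i$, and $\E X_i=1-r_i\le h\le1/4$.
When $i$ is an anchor, it controls the rest of its neighborhood, so
\begin{equation}\label{eq:contam}
|Y_i-Y_i^*|\le2\Gamma s_iX_i
\qquad\text{and}\qquad
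|Y_i/r_i-Y_i^*|\le s_i\big(\tfrac43h+2\Gamma X_i\big).
\end{equation}

\begin{lemma}\label{lem:compare}
For every $\Gamma$, $\E|\est-\tilde\tau|\le7\Gamma h\sqrt k\,S_0$.
If $\Gamma=1$, then also $\E|\est-\tilde\tau|\le12\sqrt h\,S_0$.
\end{lemma}

\begin{proof}
Write $\est-\tilde\tau=2R/k$, where $R=\sum_iA_i(Y_i/r_i-Y_i^*)$.
By \eqref{eq:contam}, $\E|R|\le\frac{10}3\Gamma hf\sum_is_i$, which gives the first bound.

Now let $\Gamma=1$, and condition on $\zeta$ throughout.
In this case $Y_i$ is a constant plus $\frac{\tau_i}{2d_i}\sum_{j\in\N(i)}(2z_j-1)$.
If an anchor preceding $i$ is incident to $j$, then $z_j$ does not depend on $A_i$, which has mean zero.
Otherwise $A_i(2z_j-1)=A_i^2$.
Hence $\E[A_iY_i]=fr_i\tau_i/2$, and so $\E R=0$.

Let $R^l$ be the value of $R$ when $A_l$ is replaced by zero.
The Efron--Stein inequality states that $\Var(R)\le\sum_l\E(R-R^l)^2$, because $R^l$ does not depend on $A_l$ \citep[Chapter~3]{boucheron}.
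Define $o_{il}=|\N(i)\cap\N(l)|/d_i$ for $l<i$, and $o_{il}=0$ otherwise.
Removing anchor $l$ does not affect the outcome of an earlier anchor, and it changes the outcome of a later anchor $i$ by at most $2s_io_{il}$.
With \eqref{eq:contam} and $1/r_i\le4/3$, this gives
\[
|R-R^l|\le|A_l|\Big(s_l\big(\tfrac43h+2X_l\big)+\tfrac83\sum_i|A_i|s_io_{il}\Big),
\]
where the factor in large parentheses is independent of $A_l$.

Each row of $(o_{il})$ sums to at most $d$.
Each column does too, because $l<i$ implies $d_i\ge d_l$.
The operator norm of this matrix is therefore at most $d$.
Since also $o_{il}\le1$,
\begin{align*}
\sum_l\E\Big(\sum_i|A_i|s_io_{il}\Big)^2
&\le f\sum_{i,l}s_i^2o_{il}^2+f^2\sum_l\Big(\sum_is_io_{il}\Big)^2\\
&\le(h+h^2)\sum_is_i^2\le\tfrac54h\sum_is_i^2 .
\end{align*}
Moreover, $\E(\frac43h+2X_l)^2\le\frac{32}9h^2+8h\le\frac{80}9h$, because $X_l^2\le X_l$.
Combining these bounds,
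\[
\E R^2\le2f\big(\tfrac{80}9+\tfrac{64}9\cdot\tfrac54\big)h\sum_is_i^2\le36hk\|s\|_2^2 .
\]
This holds for every $\zeta$, and it gives the second bound.
\end{proof}

\begin{lemma}\label{lem:indep}
Suppose that $S_0>0$, and let $\kappa=B/S_0$ and $\tilde v=\Var(\tilde\tau)$.
Then $\frac32S_0^2\le\tilde v\le4S_0^2$,
\[
\sup_x\big|\Pr(\tilde\tau-\tau\le x\sqrt{\tilde v})-\Phi(x)\big|\le C\kappa^2,
\qquad\text{and}\qquad
\E|\Vh/\tilde v-1|\le C(\Gamma h+\kappa^2).
\]
\end{lemma}

\begin{proof}
Let $v_0=\E\widetilde V=\frac2{kn}\sum_i(Y_i(\mathbf 1)^2+Y_i(\mathbf 0)^2)$, which lies in $[2S_0^2,4S_0^2]$.
We have
\[
\Var(A_iY_i^*)=\tfrac f2\big(Y_i(\mathbf 1)^2+Y_i(\mathbf 0)^2\big)-\tfrac{f^2}4\tau_i^2 .
\]
Since $\tau_i^2\le2(Y_i(\mathbf 1)^2+Y_i(\mathbf 0)^2)$, it follows that $(1-f)v_0\le\tilde v\le v_0$.
The first claim holds because $f\le h\le1/4$.

The centered terms of $\tilde\tau$ have third absolute moments summing to at most
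\[
64\|s\|_3^3/k^2\le64\|s\|_2\|s\|_4^2/k^2=64S_0B^2 .
\]
The second claim now follows from the Berry--Esseen theorem for independent variables.

Finally, $\Var(\widetilde V)\le16fk^{-4}\sum_is_i^4=16B^4$.
By \eqref{eq:contam} and $|Y_i+Y_i^*|\le2s_i$, we also have $\E|\Vh-\widetilde V|\le16\Gamma hS_0^2$.
These two bounds and $|v_0-\tilde v|\le hv_0$ give the third claim.
\end{proof}

\subsection{Honesty and length (Theorem~\ref{thm:anchor})}

\begin{proof}
We apply Theorem~\ref{thm:floor} with $\lambda_i=1/(nk^3)$ and $S(\theta)=3S_0$.
Note that $h\le\bar h\le h_0$, since $d\le n$.

Let $\Delta=\alpha-1/(d_*+1)$, which is positive.
Take $\eta=\Delta/(16\Gamma)$ and $h_0\le\Delta/4$.
Lemma~\ref{lem:anchormask} then gives condition (i) with $\pi_0=\alpha-\Delta/2$.

If $\Gamma>1$, then $h\sqrt k=(h^3n/d)^{1/2}\le h_0(h/\bar h)^{1/2}h_0^{1/2}\le\sqrt{h_0h/\bar h}$.
If $\Gamma=1$, then $\sqrt h=\sqrt{h_0h/\bar h}$.
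In both cases, Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:remainder}
\E|\est-\tilde\tau|\le\varrho S_0,\qquad\text{where }\varrho=12\Gamma\sqrt{h_0h/\bar h}\le12\Gamma\sqrt{h_0}.
\end{equation}
We take $h_0$ small enough that $\varrho\le1$.
Since $\E|\tilde\tau-\tau|\le2S_0$, condition (ii) follows.

For (iii), choose $t\in(0,1)$ with $c\sqrt{1-t}-t>c_\alpha$.
If $|\est-\tau|>c\Vh^{1/2}$, then at least one of the following occurs:
\[
|\tilde\tau-\tau|>(c\sqrt{1-t}-t)\sqrt{\tilde v},\qquad
|\est-\tilde\tau|>t\sqrt{\tilde v},\qquad
\Vh<(1-t)\tilde v .
\]
By Lemma~\ref{lem:indep}, \eqref{eq:remainder} and Markov's inequality, these events have total probability at most
\[
2\Phi(t-c\sqrt{1-t})+C(\kappa^2+\varrho+\Gamma h_0)/t .
\]
The first term is strictly less than $\alpha$, and $B<\epsilon S(\theta)$ means $\kappa<3\epsilon$.
So (iii) holds once $h_0$ and $\epsilon$ are small enough in terms of $\alpha$, $c$ and $\Gamma$.
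This proves (a).

For (b), $|Y_i|\le s_i$ gives $\E\Vh\le4S_0^2$ and $\Bh\le B$.
When $h=\bar h$, we have $k=h_0n/d$ if $\Gamma=1$ and $k=h_0(n/d)^{2/3}$ if $\Gamma>1$.
In both cases $k\ge h_0$, so the expected half-length is at most $(2c+Kh_0^{-1/4})\|s\|_4/\sqrt k$.

For (c), the premises say that $\varrho\to0$, $h\to0$ and $\kappa\to0$.
Normality follows from Lemma~\ref{lem:indep}, \eqref{eq:remainder} and Slutsky's theorem.
The floor is inactive with probability tending to one, because $\Bh\le\kappa S_0$ while $\Vh/\tilde v\to1$ in probability.
\end{proof}

\subsection{Lower bounds (Theorem~\ref{thm:lower})}

\begin{proof}
(a) With equal weights, the exposure of a unit of degree $\dmin$ takes at most $\dmin+1$ values.
So $\pi\ge1/(\dmin+1)$ under every design, and Theorem~\ref{thm:threshold}(b) applies.

(b) There are $J=n/d$ components, and all outcome units in component $j$ have the same exposure $x_j$.
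Give each of them the response $a_j+b_j(2x_j-1)$, where the $a_j$ and $b_j$ are independent standard normal variables, drawn independently of the design.
Then $\tau=\frac2J\sum_jb_j$.
Given the design variables and the outcomes, the $b_j$ are independent and normal with variances $1/(1+(2x_j-1)^2)\ge1/2$.
So $\tau$ is conditionally normal with variance at least $2d/n$.

Let $\mathcal L$ be the length of an honest interval.
Its conditional coverage is at most $2\Phi(\mathcal L/\sqrt{8d/n})-1$, which is concave in $\mathcal L\ge0$.
Its coverage averaged over the prior is at least $1-\alpha$.
Jensen's inequality therefore gives $\E\mathcal L\ge c_\alpha\sqrt{8d/n}$.

Units in component $j$ have size $|a_j|+|b_j|$, so $\E\|s\|_4^4\le4\E(a_1^2+b_1^2)^2=32$.
Hence $\E\|s\|_4\le32^{1/4}<\sqrt8$.
It follows that $\mathcal L-c_\alpha\|s\|_4\sqrt{d/n}$ has positive expectation under the prior, and therefore under some nonzero profile.
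\end{proof}

\end{document}
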